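# Exact laws for size-dependent boundary effects in non-Hermitian circuits with component errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ideal unidirectional ring of $N$ sites with boundary coupling $\delta$, the eigenstates decay as $|\delta|^{n/N}$ and spread without limit as $N$ grows. We find the law that replaces this one when the components have random errors. The mean inverse participation ratio is $\kappa\coth\kappa/N+s^2/3$, with a relative error bounded uniformly in $N$. Here $\kappa=-\ln|\delta|$ and $s^2$ is the variance of the logarithmic gain per site. We then prove that weakly disordered chains with any hopping range, number of bands and boundary term reduce to the unidirectional ring near every regular energy. This gives an exact crossover function for the skin effect. At fixed error level, an eigenstate keeps a finite weight on a single cell as $N\to\infty$, and it is pinned to the boundary only if $|\kappa|\gg s\sqrt N$.

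**Keywords:** non-Hermitian, size-dependent boundary effects, disorder, circuit

## I. Introduction

Non-reciprocal lattices can collect their eigenstates at an open boundary, which is called the non-Hermitian skin effect (NHSE) [1]. When the two ends are coupled, the decay length becomes proportional to the lattice size [2,3]. For clean chains, this size-dependent or scale-free NHSE has been explained by exact solutions, transfer matrices and perturbation theory [3–6]. Their limiting spectra are also known for general boundary terms [7].

Electric circuits are well suited to testing these ideas. Su *et al.* [8] derived the law $z^N=\delta$ for a unidirectional ring and observed it for $N\le18$. Scale-free states have since been studied in disordered circuits [9] and in random or quasiperiodic lattices [10–12]. For periodic rings, Silvestrov [13] argued by a WKB expansion that disorder turns $\ln|\psi|$ into a Brownian path and thereby localizes the states of complex energy. This picture reappears in Refs. [14,15], and an exponentiated Brownian bridge was recently obtained for Gaussian block band matrices [16]. Closest to our setting, Ghosh and Flach [17] solved the spectrum of the unidirectional ring with binary disorder and computed participation numbers numerically. They found that a fixed nonzero boundary coupling does not affect the localization length as $N\to\infty$. To our knowledge, however, the joint dependence on size, boundary coupling and disorder has not been derived, and Silvestrov's localization has not been proved for general chains.

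In this paper we address both questions. Section II derives a participation law for the unidirectional ring at all sizes, and Sec. III applies it to the circuit of Ref. [8]. Section IV extends $z^N=\delta$ to general disordered chains. Section V obtains the crossover of the NHSE and proves localization at large $N$. The work is analytical, and all eigenstates are right eigenstates.

## II. The unidirectional hopping model with errors

Consider
$$H=\sum_{n=0}^{N-1}\varepsilon_n|n\rangle\langle n|+\sum_{n=0}^{N-2}t_n|n\rangle\langle n+1|+\delta\,t_{N-1}|N-1\rangle\langle0|,\tag{1}$$
with complex parameters, $t_n\ne0$ and $\delta\neq0$. The pairs $(\varepsilon_n,t_n)$ are independent and identically distributed (i.i.d.), or more generally exchangeable. Reference [8] treats $\varepsilon_n=0$, $t_n=t$.

The bulk and boundary equations give
$$\psi_{n+1}=z_n\psi_n,\qquad z_n=\frac{E-\varepsilon_n}{t_n},\qquad \prod_{n=0}^{N-1}z_n=\delta.\tag{2}$$
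The $z_n$ are not independent, because $E$ depends on all the errors. However, Eq. (2) shows that the spectrum does not depend on the *order* of the cells. We therefore fix the collection of cells and one eigenvalue, and write $\langle\cdot\rangle$ for the average over the order, which is uniformly random.

Put $x_n=2\ln|z_n|$ and define the order-independent quantities
$$\kappa=-\ln|\delta|,\qquad s^2=\frac1N\sum_n\Big(\ln|z_n|+\frac\kappa N\Big)^2,\qquad \eta=\max_n|x_n|.$$
We assume $\eta\le1$. All $O(\cdot)$ constants in this section are absolute.

Let $X(r)$, $0\le r\le N$, interpolate linearly between the values $X(n)=x_0+\dots+x_{n-1}$. Set $\rho=e^X/\int_0^Ne^X$ and $F(r)=\int_0^r\rho$. The inverse participation ratio is
$$I=\frac{\sum_n|\psi_n|^4}{(\sum_n|\psi_n|^2)^2}=[1+O(\eta)]\int_0^N\rho^2.$$
We will use repeatedly that changing $X$ by $O(\eta)$ multiplies $\rho$ by $1+O(\eta)$ and changes $F$ by $O(\eta)$.

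We first find the intensity at the two ends by cyclic shifts, an idea used for Brownian bridges in Ref. [18]. Let $y=X(N)=-2\kappa$, extend $X$ by $X(r+N)=X(r)+y$, and put $A(r)=\int_r^{r+N}e^X$. Since $A'=(e^y-1)e^X$ and $A(N)=e^yA(0)$,
$$\int_0^N\frac{e^{X(r)}}{A(r)}\,dr=\varphi(-y),\qquad \varphi(y)=\frac{y}{1-e^{-y}},\quad\varphi(0)=1.\tag{3}$$
At integer $r$ the integrand has the distribution of $\rho(0)$. Between integers it varies by a factor $1+O(\eta)$. Using $\rho(N)=e^y\rho(0)$, we obtain
$$\langle\rho(0)+\rho(N)\rangle=\frac{2\kappa\coth\kappa}{N}[1+O(\eta)].\tag{4}$$

Next let $\Gamma=F(1-F)$, so that $\int\Gamma'X'=\int(1-2F)\rho'$. Summing the left side by parts and integrating the right side by parts gives
$$2\int_0^N\rho^2=\rho(0)+\rho(N)+\sum_{n=1}^{N-1}d_n\Gamma(n),\qquad d_n=x_{n-1}-x_n.\tag{5}$$

Exchanging cells $n-1$ and $n$ reverses the sign of $d_n$, lowers $X(n)$ by $d_n$, and leaves $X$ unchanged at the other integers. From the definition of $F$,
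$$\frac{\partial F(n)}{\partial X(n)}=\rho(n)\big[\tfrac12-F(n)+O(\eta)\big].$$
Averaging each order with its exchanged partner, as in Stein's method of exchangeable pairs, and using the mean value theorem, we find
$$\langle d_n\Gamma(n)\rangle=\tfrac14\big\langle d_n^2\,\rho(n)\big[(1-2F(n))^2+O(\eta)\big]\big\rangle.\tag{6}$$

To separate $d_n^2$ from the other factors, take a uniformly random order and an independent random ordered pair of distinct cells. Move that pair to positions $n-1,n$ by two transpositions. The new order is again uniform, its $d_n$ is independent of the old order, and $X$ has changed by at most $4\eta$. Thus $d_n^2$ in Eq. (6) can be replaced by its mean, $8s^2N/(N-1)$.

Since $|X'|\le\eta$, we have $\rho=O(\eta+1/N)$. The sum over $n$ of the remaining factor is therefore
$$\int_0^1(1-2F)^2dF+O(\eta+1/N)=\tfrac13+O(\eta+1/N).$$
We insert this and Eq. (4) into Eq. (5). The error $O(s^2/N)$ is absorbed because $s^2\le\eta$ and $\kappa\coth\kappa\ge1$.

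**Result 1.** *For every $N\ge2$, every $\delta\ne0$, every collection of cells and every eigenvalue with $\eta\le1$,*
$$\boxed{\ \langle I\rangle=\Big(\frac{\kappa\coth\kappa}{N}+\frac{s^2}{3}\Big)[1+O(\eta)].\ }\tag{7}$$

If the relative errors are bounded by a small number $\sigma$ and $|\kappa|\ll N$, Eq. (2) gives $\eta=O(\sigma+|\kappa|/N)$. Equation (7) thus stays accurate as $N\to\infty$.

The first term is the size-dependent NHSE of Ref. [8]. The second is independent of both size and boundary, and it dominates beyond
$$N_*=3\kappa\coth\kappa/s^2.\tag{8}$$

## III. Application to the unidirectional electric circuit

Apart from the factor $-i\omega$, row $n$ of the admittance matrix in Ref. [8] has hopping $C_1$ and diagonal element $1/(\omega^2L)-C_1-C_0$. The last cell has coupling capacitor $C_2=\delta C_1$, so its errors may be distributed differently. This does not affect Eq. (7): transposing that cell to a random position makes the order uniform and changes $X$ by at most $2\eta$.

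Let $C_1,C_0,L$ have independent relative errors $a_n,b_n,c_n$, with mean zero, standard deviation $\sigma$ and size $O(\sigma)$. To first order,
$$t_n=C_1(1+a_n),\qquad \varepsilon_n=-C_1a_n-C_0b_n-\frac{c_n}{\omega^2L}.$$
For the mode $E\simeq C_1e^{i\theta}$ of a long ring, expanding $\ln|z_n|$ gives
$$s^2\simeq\sigma^2\Big[(1-\cos\theta)^2+\Big(\frac{C_0^2}{C_1^2}+\frac1{(\omega^2LC_1)^2}\Big)\cos^2\theta\Big].\tag{9}$$

The parameters of Ref. [8] are $C_0=10$ nF, $C_1=220$ nF, $L=220\ \mu$H and $\omega/2\pi=100$ kHz. The coefficient of $\cos^2\theta$ is then about $0.005$. All modes of the ideal circuit share one profile, but with errors the mode $\theta=\pi$ localizes far sooner than the mode $\theta=0$.

For $\theta=\pi$ and $\delta=0.0454$, an illustrative spread $\sigma=2\%$ gives $N_*\approx5800$ at leading order. A spread of $5\%$ gives $N_*\approx930$, and $1/\langle I\rangle$ saturates near 300 sites. The measured sizes lie far below $N_*$, which is consistent with their agreement with the ideal theory.

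## IV. General chains with different boundary conditions

We now allow several orbitals per cell and any finite hopping range:
$$(H\psi)_n=\sum_{|j|\le\ell_0}(h_j+\sigma v_{n,j})\psi_{n+j},\qquad\|v_{n,j}\|\le1,\qquad h(z)=\sum_jh_jz^j.\tag{10}$$
To form a ring, we add a fixed matrix $W$ acting on finitely many cells around $n=0$, repeat $v$ and $W$ with period $N$, and impose $\psi_{n+N}=\tau\psi_n$.

The matrix $W$ describes arbitrary boundary hoppings and impurities. The twist $\tau$ is an additional boundary coupling, which may depend on $N$ provided $\ln|\tau|=o(N)$. Equation (1) corresponds to $h(z)=tz$, $W=0$ and $\tau=\delta$.

We call $E_0$ *regular* if two conditions hold.

1. The function $\det[h(z)-E_0]$ has exactly one zero $z_0=e^{ik_0}$ on the unit circle, and both partial derivatives of $\det[h(z)-E]$ are nonzero at $(z_0,E_0)$.
2. The two finite determinants below are nonzero:
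$$\Delta_\pm=\det(1+WG^\pm),\qquad G^\pm_{nm}=\oint_{|z|=1\pm0}\frac{dz}{2\pi iz}\,z^{n-m}[h(z)-E_0]^{-1}.\tag{11}$$

The first condition places $E_0$ on a smooth, singly traversed arc of the periodic spectrum. The second excludes, for example, an open unidirectional chain. We write $\epsilon=|\sigma|+|E-E_0|$ and take it small. In this section the constants are independent of $N$ and $v$.

**Bulk equation.** Choose an orthonormal basis with $h(z_0)e_1=E_0e_1$. On the infinite chain without $W$, we use the ansatz
$$\psi_n=P_nu_n,\qquad P_0=1,\qquad \frac{P_{n+1}}{P_n}=z_n=z_0e^{\xi_n},\qquad u_n=e_1+u_n^\perp,$$
where $u_n^\perp\perp e_1$. The equation $P_n^{-1}[(H-E)\psi]_n=0$ is analytic and of finite range in the bounded sequence $y_n=\xi_ne_1+u_n^\perp$. It is solved by $y=0$ at $\epsilon=0$. Its linearization there is the convolution operator $Q_0$ with symbol
$$q(\zeta)=[h(z_0\zeta)-E_0]D(\zeta)^{-1},\qquad D(\zeta)=\mathrm{diag}(\zeta-1,1,\dots,1).$$

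This symbol is a Laurent polynomial, and condition 1 makes it invertible on $|\zeta|=1$. Hence, for some $\gamma>0$, $Q_0^{-1}$ is bounded in the submultiplicative norm $\sup_n\sum_m\|K_{nm}\|e^{\gamma|n-m|}$. By the Neumann series, operators of range $\ell_0$ whose entries are close to those of $Q_0$ have uniformly bounded inverses in this norm.

The analytic implicit function theorem now gives a unique small solution $y=O(\epsilon)$, analytic in complex $E$ and $\sigma$. By uniqueness, shifting $v$ shifts $y$, so $y$ is periodic when $v$ is.

If we subtract the equations for two configurations $v,v'$, the operator acting on $y-y'$ is an averaged Jacobian close to $Q_0$. Therefore
$$\|y_n-y_n'\|\le C|\sigma|e^{-\gamma\ell}\quad\text{if }v_m=v_m'\text{ for }|m-n|<\ell.\tag{12}$$

Write a general wave function as $\psi_n=P_nU_n\chi_n$, with $U_n=(u_n,e_2,\dots)$. The banded operator $P^{-1}(H-E)PU$ annihilates the constant sequence $e_1$, so it involves the first component $\chi^1$ only through differences. Thus
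$$P^{-1}(H-E)PU=QD,\qquad Q=Q_0+O(\epsilon),$$
where $Q$ is banded and $D$ replaces $\chi_n^1$ by $\chi^1_{n+1}-\chi^1_n$.

**Boundary equation.** On the ring, $\chi_{n+N}=\lambda\chi_n$ with $\lambda=\tau/P_N$. For small $\epsilon$ and large $N$, we have $|\ln|\lambda||\le\gamma N/8$. Let $\widetilde W=P^{-1}WPU$ refer to the single copy of $W$ at the origin, and let $f=\widetilde W\chi$. The eigenvalue equation is equivalent to
$$(D\chi)_n=-\sum_{l\in\mathbb Z}\lambda^l(Q^{-1}f)_{n-lN}.$$

On the period beginning at $n_0=-\lfloor N/2\rfloor$, the terms with $l\ne0$ are exponentially small. With $a=\chi^1_{n_0}$, summation gives
$$\chi_n=ae_1-(\mathcal Gf)_n+O(e^{-\gamma N/4}\|f\|).\tag{13}$$
Here $\mathcal G=D^{-1}Q^{-1}$, and $D^{-1}$ sums the first component over $m<n$.

Define $wf=\sum_m(Q^{-1}f)^1_m$. The remaining conditions, $f=\widetilde W\chi$ and $\chi^1_{n_0+N}=\lambda a$, read
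$$\begin{pmatrix}1+\widetilde W\mathcal G&-\widetilde We_1\\ w&\lambda-1\end{pmatrix}\begin{pmatrix}f\\a\end{pmatrix}=0.\tag{14}$$
We absorb the $O(e^{-\gamma N/4})$ corrections, which are analytic in $E$, into $\mathcal G$ and $w$. Nonzero solutions of Eq. (14) then correspond exactly to eigenstates. Its determinant is $\lambda\Delta_+^N-\Delta_-^N$, where
$$\Delta^N_+=\det(1+\widetilde W\mathcal G),\qquad\Delta^N_-=\det[1+\widetilde W(\mathcal G-e_1w)].$$

At $\epsilon=0$ and $N=\infty$, both $\mathcal G$ and $\mathcal G-e_1w$ have symbol $[h(z_0\zeta)-E_0]^{-1}$. They are its expansions just outside and just inside the unit circle, respectively. Hence $\Delta^N_\pm=\Delta_\pm+O(\epsilon+e^{-\gamma N/4})$.

At an eigenvalue, $|\lambda|$ is therefore bounded above and below, and $\|f\|=O(|a|)$. By Eqs. (13) and (14), $\chi$ approaches $ae_1$ exponentially to the left of the origin and $\lambda ae_1$ to the right.

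**Result 2.** *In a fixed disc around a regular energy, for $\sigma\le\sigma_0$ with some $\sigma_0>0$, for large $N$ and for every error configuration, the eigenvalues are the solutions of*
$$\boxed{\ \prod_{n=0}^{N-1}z_n=\tau\frac{\Delta_+^N}{\Delta_-^N}=\tau\frac{\Delta_+}{\Delta_-}\big[1+O(\epsilon+e^{-\gamma N/4})\big].\ }\tag{15}$$
*Up to normalization, the eigenstates are*
$$\psi_n=P_n\big[u_n+O(e^{-\gamma\min(n,N-n)/2})\big],\qquad0\le n<N.\tag{16}$$

To count these states, take the logarithm of Eq. (15):
$$\frac1N\sum_n\xi_n(E)-\frac1N\ln\frac{\tau\Delta^N_+}{\Delta^N_-}=i\Big(\frac{2\pi m}N-k_0\Big).\tag{17}$$
The left side is $\ln[z(E)/z_0]+O(\sigma)+o(1)$, where $z(E)$ is the clean root. The leading term has a simple zero at $E_0$. By Rouché's theorem, there is exactly one solution $E_m$ for each integer $m$ with $2\pi m/N$ in a fixed neighborhood of $k_0$.

As an example, take $h=t_+z+t_-/z$ with $|t_-|<|t_+|$ and $\tau=1$, and let $W$ multiply both boundary hoppings by $\delta$. Residues in Eq. (11) give
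$$\Delta_+=\delta,\qquad\Delta_-=\frac{t_+z_0^2-\delta^2t_-}{t_+z_0^2-t_-}.$$
The entire spectral loop is regular for $0<\delta\le1$. At $\sigma=0$ we recover the large-$N$ form of the solution in Ref. [3].

## V. Size dependence of the NHSE

Let the errors $v_n=(v_{n,j})_j$ now be i.i.d. in $n$, with mean zero. We follow the eigenvalue $E_m$ with $m$ nearest to $Nk_0/2\pi$, and define
$$\kappa=-\ln|\tau\Delta_+/\Delta_-|,\qquad p_n=\frac{\|\psi_n\|^2}{\sum_j\|\psi_j\|^2},\qquad I=\sum_np_n^2.$$
The strength $\sigma\le\sigma_0$ may be fixed or may converge as $N\to\infty$. We write $O_P$ for a bound in probability.

**Envelope.** Extend $v_0,\dots,v_{N-1}$ to an i.i.d. sequence instead of a periodic one. By Eq. (12), this changes the partial sums of $\xi_n$ by only $O(\sigma)$. For the new sequence put
$$\mu=\mathbb E\xi_n,\qquad\nu_n=(\xi_n-\mu)/\sigma,\qquad S_n=\sum_{j=0}^{n-1}\nu_j.$$
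The $\nu_n$ are stationary, bounded and analytic in $(E,\sigma)$, including at $\sigma=0$.

We use Gordin's martingale decomposition [19]. By Eq. (12), the series
$$R_n=\sum_{j\in\mathbb Z}\big(\mathbb E[\nu_j\mid v_i,\ i<n]-\nu_j\mathbf 1_{j<n}\big)$$
is uniformly bounded. The terms $\nu_n+R_{n+1}-R_n$ are bounded, stationary and ergodic martingale differences. Thus $S_n$ is within a constant of a martingale, which has two consequences.

(a) Partial sums of such differences, divided by $\sqrt N$, converge in law to Brownian motion [20]. At fixed $(E,\sigma)$, the process $\mathrm{Re}\,S_{\lfloor Nx\rfloor}/\sqrt N$ therefore tends to a Brownian motion with variance $\mathcal D=\lim N^{-1}\mathbb E(\mathrm{Re}\,S_N)^2$.

(b) By the maximal Azuma–Hoeffding inequality, each exponential moment of $\max_{n\le N}|S_n|/\sqrt N$ is bounded uniformly in $N$, $E$ and $\sigma$. Cauchy's formula and Jensen's inequality extend this bound to the supremum over a smaller polydisc in $(E,\sigma)$, both for $S_n$ and for its first derivatives.

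Property (b) controls the dependence of $E_m$ on the disorder. By Rouché's theorem, $\mu(E)$ has a single simple zero $E_*$ in the disc. Equation (17) gives
$$E_m-E_*=O_P(N^{-1/2})+O(|\kappa|/N).\tag{18}$$
Hence (a) also holds at the random energy $E_m$, with $\mathcal D$ evaluated at the limit of $(E_*,\sigma)$.

Let $l^T$ be the left null vector of $h(z_0)-E_0$. Then $e_1^Tq(1)^{-1}=l^T/[z_0l^Th'(z_0)e_1]$. The linearized bulk equation, together with (b), gives
$$\mathcal D=\mathbb E\Big[\mathrm{Re}\,\frac{\sum_jz_0^j\,l^Tv_{0,j}e_1}{z_0\,l^Th'(z_0)e_1}\Big]^2+O(\sigma).\tag{19}$$
We assume $\mathcal D>0$ and set $s^2=\sigma^2\mathcal D$ and $g=Ns^2$.

The mean $\mu$ cancels in $\ln|P_n|-(n/N)\ln|P_N|$. Equation (15) therefore yields
$$\ln|P_n|=-\kappa\frac nN+\sigma\,\mathrm{Re}\Big(S_n-\frac nNS_N\Big)+O(\epsilon+e^{-\gamma N/4}).\tag{20}$$
The second term, divided by $\sqrt g$, converges to a standard Brownian bridge $B(x)$. By Eq. (16), there are two cases.

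- If $\kappa$ and $g$ have finite limits, then $\epsilon\to0$. The profile $Np_{\lfloor Nx\rfloor}$ converges in law on $0<x<1$ to
$$\rho(x)=\frac{e^{X(x)}}{\int_0^1e^X},\qquad X(x)=-2\kappa x+2\sqrt g\,B(x).\tag{21}$$
- If $\kappa^2+g\to\infty$ and $\kappa/\sqrt g\to\Lambda$, divide Eq. (20) by $\sqrt{\kappa^2+g}$. The weight concentrates at the almost surely unique maximum of $B(x)-\Lambda x$, which is an endpoint when $\Lambda=\pm\infty$. The same holds for the density (21).

Every sequence of parameters has a subsequence of one of these types. The mean center of mass therefore always agrees asymptotically with that of Eq. (21).

**Exact averages.** Given $X(t)$, the increments of $X$ on $[0,t]$ are invariant in law under all cyclic shifts. Equation (3) then gives exactly
$$\mathbb E\Big[\frac{e^{X(t)}}{\int_0^te^X}\,\Big|\,X(t)\Big]=\frac{\varphi(X(t))}t.$$
The ratio on the left is the derivative of $\ln\int_0^te^X$. Subtracting $1/t$ and integrating, we obtain
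$$\mathbb E\ln\int_0^1e^X=\int_0^1\frac{\mathbb E\varphi(X(t))-1}{t}\,dt.$$
Differentiation with respect to $-2\kappa$ is allowed because $\varphi'$ is bounded. It gives $\mathbb E\int x\rho=\int_0^1\mathbb E\varphi'(X(t))\,dt$.

For the participation ratio, sample $X$ with spacing $1/N$ and apply Result 1 to its exchangeable increments. In probability, $\eta\to0$ and $Ns^2\to g$. The sampled $NI$ is bounded by the integrable variable $e^{2\max|X|}$, so $\mathbb E\int\rho^2=\kappa\coth\kappa+g/3$. For the lattice eigenstate, $NI\le C\max|P_n|^2/\min|P_n|^2$. This is uniformly integrable by (b) when $\kappa$ and $g$ are bounded.

**Result 3.** *As $N\to\infty$, with $Z$ a standard normal variable,*
$$\boxed{\ \mathbb E\sum_n\frac nNp_n=\int_0^1\mathbb E\,\varphi'\Big(-2\kappa t+2\sqrt{g\,t(1-t)}\,Z\Big)dt+o(1).\ }\tag{22}$$
*If $\kappa$ and $g$ have finite limits, the profile converges to Eq. (21), and $N\,\mathbb EI\to\kappa\coth\kappa+g/3$.*

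The hoppings, the boundary matrix and the error distribution enter only through $\kappa$ and $g$. At $g=0$, Eq. (22) gives the clean value $1/(2\kappa)-1/(e^{2\kappa}-1)$.

At fixed $\sigma>0$, we have $g\to\infty$, and $\varphi'$ acts as a step function. If $\kappa/(s\sqrt N)\to\Lambda\ge0$, the mean center tends to
$$\frac12\,\mathbb E\frac{Z^2}{Z^2+\Lambda^2}=\frac12\Big[1-\Lambda e^{\Lambda^2/2}\int_\Lambda^\infty e^{-u^2/2}du\Big].\tag{23}$$
Every fixed boundary coupling gives $\Lambda=0$. The state then sits at the maximum of $B$, whose position is uniformly distributed. Pinning it to the boundary requires $|\kappa|\gg s\sqrt N$. By Eq. (18), this change occurs while the limiting eigenvalue is still unaffected.

**Localization at fixed error level.** So far we have shown concentration on $o(N)$ cells. We now prove a stronger statement for fixed $\sigma>0$ and $\tau$.

Let $T_n=\sigma\,\mathrm{Re}\,S_n(E_*)$. We first show that, for fixed $K>0$, all $r\ge0$ and $1\le k\le N$,
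$$\Pr\big(T_j\le r+Kj/\sqrt N\text{ for all }0\le j\le k\big)\le C(1+r)/\sqrt k.\tag{24}$$

Let $M_n$ be the martingale approximating $T_n$. By Eq. (12), its increment over $L$ cells is within a constant of a variable independent of the past. The conditional standard deviation of that increment is thus at least $s\sqrt L-C$. Fix $L$ so that this is at least 1, and define
$$Y_i=r'+\vartheta i-M_{iL},\qquad r'=r+C,\qquad\vartheta=KL/\sqrt N.$$
The steps of $Y$ are bounded by a constant $b$. The event in Eq. (24) forces $Y_i\ge0$ for $i\le k'=\lfloor k/L\rfloor$.

Put $A=\min(\sqrt{k'},1/(8\vartheta))$. We may assume $k\ge L$ and $A\ge\max(b,r')$, since otherwise Eq. (24) is trivial. Then $A\ge c\sqrt k$.

Let $\iota$ be the first exit time of $Y$ from $[0,A]$, and let $\pi_+$ be the probability of exit above. Until then $Y_i^2-i$ is a submartingale, so $\mathbb E\iota\le b^2+4A^2\pi_+$. Optional stopping gives
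$$A\pi_+-b\le\mathbb EY_\iota=r'+\vartheta\,\mathbb E\iota\le r'+b+A\pi_+/2.$$
Hence $\pi_+\le2(r'+2b)/A$. The probability in Eq. (24) is at most $\pi_++\mathbb E\iota/k'\le5\pi_++b/A$, which proves it.

By (b) and Eq. (18), $\max_n|S_n(E_m)-S_n(E_*)|=O_P(1)$. For large $K$, Eq. (20) therefore gives an event $\Omega$, of probability as close to 1 as desired, on which
$$\big|\ln|P_j/P_n|-(T_j-T_n)\big|\le K+K|j-n|/\sqrt N\qquad(0\le j,n<N).$$
On $\Omega$, any cell with $|P_n|\ge e^{-r}\max_j|P_j|$ satisfies
$$T_j-T_n\le r+K+K|j-n|/\sqrt N\qquad\text{for all }j.$$

By Eq. (12), up to a bounded error, the differences with $j>n$ depend only on $v_n,v_{n+1},\dots$. Those with $j<n$ depend only on $v_{n-1},v_{n-2},\dots$. These two families are independent, and the proof of Eq. (24) applies in either direction. The expected number of such cells on $\Omega$ is thus at most
$$C(1+r)^2\sum_{n=0}^{N-1}\frac1{\sqrt{(n+1)(N-n)}}\le C'(1+r)^2.$$

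Summing over integer $r$ with weight $e^{-2r}$ and applying Markov's inequality gives $\sum_n|P_n|^2/\max_j|P_j|^2=O_P(1)$. By Eq. (16), $\|\psi_n\|\le C|P_n|$ everywhere, and $\|\psi_n\|\ge|P_n|/2$ beyond a bounded distance from the ends. Since neighboring $|P_n|$ are comparable, $1/\max_np_n=O_P(1)$.

**Result 4.** *Fix $0<\sigma\le\sigma_0$ with $s>0$, and fix the boundary terms. For every $\alpha>0$ there is $c>0$ such that, for all large $N$,*
$$\Pr\big(\max_np_n\ge c\big)\ge1-\alpha.\tag{25}$$

In particular, the participation number $1/I$ stays bounded in probability. This is not exponential localization, because Eq. (20) shows that the logarithm of the envelope varies only by $O_P(\sqrt N)$ around the ring. For nearest-neighbor hopping with $W=0$ and $\tau=1$, Result 4 proves, at weak disorder, the localization predicted in Ref. [13].

## VI. Conclusion

The size-dependent NHSE of Ref. [8] is the $g=0$ case of a two-parameter law shared by finite-range non-reciprocal chains. The boundary enters through $\kappa=-\ln|\tau\Delta_+/\Delta_-|$, and the component errors enter through $g=Ns^2$. A long ring loses its skin effect, but its states remain localized at random positions. They return to the boundary when the effective coupling falls below the scale $e^{-s\sqrt N}$.

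For general chains, our proofs require weak bounded errors and regular energies. They do not cover Hermitian bulks or self-intersections of the spectrum. The coefficient $1/3$ is established uniformly in $N$ for the unidirectional ring, and at finite $g$ for general chains. Since Eq. (7) is an average over the order of one fixed set of cells, it could be tested by rearranging the plug-in units of a single circuit.
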